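# Exact nonparametric detection of nonlinearity with a random sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the null hypothesis that a time series is a linear autoregression with unknown coefficients and symmetric innovations. A signed rank statistic of its prediction errors has been claimed to have a known null distribution in finite samples. We show that this claim fails, and that no other statistic can repair it: with a fixed sample size, an exact test has power at most twice its level. We then obtain exactness by letting the sample size be random. Our test has false rejection rate exactly $\alpha$ for conditionally symmetric innovations, which may be dependent, heteroskedastic and without moments, under a mild excitation condition. It also attains the local power envelope without knowing the innovation density, using $n+O(n^{2/3})$ observations with probability tending to one.

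## 1 Introduction

A finite estimate of the correlation dimension is not by itself evidence of nonlinear dynamics, since coloured noise can produce one. It has therefore become standard, following Theiler et al. [1], to state a linear null hypothesis and attach a confidence level to its rejection. That level requires the null distribution of the test statistic, which usually depends on the unknown coefficients and innovation law.

Luo, Zhang, Small and Moroz [2] set out to remove this dependence for linear processes with independent symmetric innovations. Least squares prediction errors of such processes are symmetric about zero [3], and they concluded that the signed rank statistic of these errors has the Wilcoxon distribution. This conclusion needs independent signs. The symmetry in [3] only reverses all the signs at once.

Other nonparametric approaches fall into two classes. Lagrange multiplier tests [4], residual tests of symmetry [5] and adaptive procedures [6] are calibrated asymptotically. Tests that maximize over the unknown coefficients, or over a confidence set for them [7,8], and tests based on likelihood ratio inequalities [9], are valid in finite samples but only bound the false rejection rate from above. Exact distributions are available for Gaussian innovations, through conditioning [10] or sequential sampling [11]. In general, the existence of exact tests depends on the linear span of the null laws [12].

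Here we determine when the aim of [2] can be met. With a bounded sample size it cannot (Theorem 1). With a random sample size, a randomized procedure that uses the true coefficients can be reproduced exactly without knowing them (Theorem 2). This gives a statistic with exactly the Wilcoxon distribution, and an exact test that loses no local power (Theorem 3). To our knowledge, this is the first exact and consistent test for this null hypothesis.

The contrast resembles the results of Dantzig [13] and Stein [14] on Student's problem. Our stopping step follows the idea of the Bernoulli factory [15–17], but those constructions rely on independent, identically distributed inputs, which are not available here. We replace them with test martingales [18], capped to avoid overshoot in the spirit of [19]. Section 2 derives the scheme, Section 3 analyses its power, and Section 4 concludes.

## 2 Methodology

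We first specify the null hypothesis. Fix $p\ge1$, and put $d=p+1$,
$$z_i=(1,x_{i-1},\dots,x_{i-p})^\top,\qquad e_i(a)=x_i-a^\top z_i\quad(a\in\mathbb R^d).$$

> $H_0$: for some $a^\circ$, each innovation $\epsilon_i=e_i(a^\circ)$, $i\ge1$, is symmetric about zero given the past.

The initial values are arbitrary. This includes the autoregressions of [2] of any order up to $p$, and also symmetric GARCH innovations. Some restriction is needed, since the unrestricted class of linear processes cannot be tested consistently [20].

To guarantee that sampling ends we use an excitation condition:

> (E) Almost surely there is $B<\infty$ such that
> $$\liminf_{t\to\infty}\lambda_{\min}\Big(\frac1t\sum_{i\le t}z_iz_i^\top\mathbf 1\{\|z_i\|\le B,\ |\epsilon_i|\le B\}\Big)>0.$$

By the ergodic theorem, (E) holds for every stationary ergodic series whose $z_i$ is not confined to a proper subspace. It also holds for stable autoregressions with independent innovations whose variances are bounded below and whose fourth moments are bounded. In that case the untruncated averages are eventually uniformly positive definite, and bounded averages of $\|z_i\|^3+|\epsilon_i|^3$ make the effect of truncation $O(1/B)$.

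A test is a measurable function $\varphi$ with values in $[0,1]$, the probability of rejection. It is *exact* on a family of laws if its mean is the same $\alpha\in(0,1)$ under all of them.

**Theorem 1.** *Let $N\ge1$.*

*(a) Fix $x_0$. Consider $x_i=b+ax_{i-1}+\epsilon_i$ with $|a|<1$, $b\in\mathbb R$, and i.i.d. innovations whose law is a finite mixture of centred normal laws. A test $\varphi(x_1,\dots,x_N)$ that is exact on this family equals $\alpha$ almost everywhere.*

*(b) Consider the weakly stationary processes $x_i-\mu=a(x_{i-1}-\mu)+\epsilon_i$ with $|a|<1$, $\mu\in\mathbb R$, and independent innovations symmetric about zero. A test $\varphi(x_0,\dots,x_N)$ that is exact on this family satisfies, for every $\mu$,*
$$\varphi(x)+\varphi(2\mu\mathbf 1-x)=2\alpha\quad\text{almost everywhere.}$$

*Proof.* Put $g=\varphi-\alpha$. Let $T$ be an affine volume-preserving map depending smoothly on a parameter $\theta$. Let $V(x)$ be the velocity with which $x$ must move to keep $Tx$ fixed as $\theta$ varies. For a smooth compactly supported $\zeta$, a change of variables gives
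$$\partial_\theta\int g(Tx)\zeta\,dx=\int g(Tx)\,V\cdot\nabla\zeta\,dx .$$
Suppose that, as $a\to\infty$,
$$V=\Lambda\{\ell(x)\mathbf e_N+O(1/a)\}\tag{1}$$
on the support of $\zeta$. Here $\mathbf e_N$ is the last coordinate vector, $\Lambda$ does not depend on $x$, and $\ell$ is smooth, nonzero on that support, and free of $x_N$. Applying the identity to $\zeta/\ell$ yields
$$J_T:=\int g(Tx)\,\partial_N\zeta\,dx=\Lambda^{-1}\partial_\theta H+O(1/a),\tag{2}$$
with $H$ bounded uniformly in the parameters.

(a) Write $e_i(x)=x_i-ax_{i-1}-b$. For a permutation $\pi$ and signs $s_i$, define $y=Tx$ by $y_0=x_0$ and $e_i(y)=s_ie_{\pi(i)}(x)$.

Take mixtures with $N$ given variances and variable weights. The mean of $g$ is a homogeneous polynomial in the weights and vanishes, so the coefficient of the product of all the weights is zero. This coefficient is real analytic in $(a,b)$, so it vanishes for all real $a$. Thus $\sum_Tg(Tx)$, which as a function of $(e_1,\dots,e_N)$ is even in each coordinate, integrates to zero against every $\exp(-\sum\lambda_ie_i^2)$ with $\lambda_i>0$. Uniqueness of Laplace transforms gives
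$$\sum_Tg(Tx)=0\quad\text{a.e., for all }(a,b)\in\mathbb R^2.\tag{3}$$

Let $\zeta$ be supported where $x_0,\dots,x_{N-1}$ are distinct, and let $\chi$ be a smooth compactly supported probability density. Average $\sum_TJ_T=0$ against $\chi(a-A)\chi(b/A)/A$ and let $A\to\infty$. We show that every term except that of the identity tends to zero.

If some sign is negative, take $\theta=b$. Then $V_0=0$ and $V_r-aV_{r-1}=1-s_{\pi^{-1}(r)}$. So (1) holds with $\ell=1$ and $\Lambda=2a^{N-k}$, where $k$ is the first index with $s_{\pi^{-1}(k)}=-1$. By (2) and integration by parts in $b$, the average is $O(1/A)$.

If all signs are positive and $\pi$ is not the identity, $T$ does not depend on $b$, and we take $\theta=a$. Let $k$ be the first index moved by $\pi$, and put $\ell=x_{k-1}-x_{\pi(k)-1}$. Then $y_i=x_i$ for $i<k$, and $y_i=a^{i-k+1}\{\ell+O(1/a)\}$ for $i\ge k$. Differentiating the relation that defines $T$ gives
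$$V_r-aV_{r-1}=x_{r-1}-y_{\pi^{-1}(r)-1}.$$
The right side is zero for $r<k$ and equals $-a^{\pi^{-1}(r)-k}\{\ell+O(1/a)\}$ for $r\ge k$. The leading terms all have the same sign, so they cannot cancel. Hence (1) holds with $\Lambda=-\nu a^{N+L-k}$, where $L=\max_r(\pi^{-1}(r)-r)\ge1$ and $\nu$ counts the maximizers. Integration by parts in $a$ shows that the average tends to zero.

It follows that $\int g\,\partial_N\zeta\,dx=0$, so $g$ does not depend on $x_N$. Induction on $N$ gives $g=0$.

(b) Put $e_0=x_0-\mu$ and $e_i=x_i-\mu-a(x_{i-1}-\mu)$. The mean of $g$ vanishes when $e_0,\dots,e_N$ are independent centred normal variables with arbitrary variances, because such laws are total variation limits of the given family. To see this, give $\epsilon_i$ the desired normal law for $0\le i\le N$, and a normal law of tiny variance for $i<0$. Then mix into each law a normal component of large variance that makes all the variances equal, using weights with a tiny sum.

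As before, (3) follows for all $(a,\mu)$, where now $T$ multiplies each $e_i$ by a sign $s_i$. Take $\theta=\mu$. Then $V_0=1-s_0$ and $V_i-aV_{i-1}=(1-a)(1-s_i)$. If $k$ is the first index with $s_k\ne s_0$, then (1) holds with $\ell=1$ and $\Lambda=-2s_0a^{N-k+1}$. Integrate against any test function of $\mu$ and let $a\to\infty$. Only the two constant sign patterns remain, so
$$\partial_N\{g(x)+g(2\mu\mathbf 1-x)\}=0\quad\text{for every }\mu.$$

In the coordinates $x_0$ and $w=(x_i-x_0)_{i\ge1}$, the distribution $\partial_Ng$ is therefore free of $x_0$ and even in $w$. The bounded function
$$g_1(w)=\tfrac12\int\{g(x_0,w)-g(x_0,-w)\}\chi(x_0)\,dx_0$$
satisfies $\partial_Ng_1=\partial_Ng$ and changes sign under every reflection $x\mapsto2\mu\mathbf 1-x$. Hence $g-g_1$ is free of $x_N$ and has mean zero under the normal laws above. The claim follows by induction, the case $N=0$ being (3) itself. ∎

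The family in (b) lies within the null hypothesis of [2]. An exact test therefore has power at most $2\alpha$ against any alternative with a density, and an exact test with $\varphi(-x)=\varphi(x)$ is constant. The two-sided test of [2] has this invariance and is not randomized, so it is not exact for any fitting order or sample size. Part (a) shows that the obstacle is present even with identically distributed innovations.

We therefore allow further observations, read in blocks. Each block supplies a weight that has mean exactly one at $a^\circ$ and vanishes outside a small set. For a block starting after a finite stopping time $s$, and a constant $K>1$, define
$$g_i(a)=\frac{z_i}{\|z_i\|}\tanh e_i(a),\qquad G_t(a)=\sum_{i=s+1}^{s+t}g_i(a),$$
$$C_t=\{a:\|G_t(a)\|<R_t\},\qquad R_t^2=6t\log\{2K(4t)^{d/2}\}.$$
Let $W_t(a)$ be the average of $\prod_{i=s+1}^{s+t}(1+\lambda^\top g_i(a))$ over the ball $\|\lambda\|\le\frac12$, with $W_0=1$. Put $\Delta_t=W_t/W_{t-1}-1$. Writing $[y]_c$ for $y$ clipped to $[-c,c]$, set
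$$\bar W_0=1,\qquad \bar W_t=\bar W_{t-1}+[\bar W_{t-1}\Delta_t]_{K-\bar W_{t-1}},\qquad D_t=\frac{K-\bar W_t}{K-1}.$$

**Lemma.** *(i) $D_t$ is continuous in $a$, lies in $[0,K/(K-1)]$, and vanishes outside $C_t$.*

*(ii) Under $H_0$, $D_t(a^\circ)$ is a martingale starting at one. Given the past at time $s$, the probability that $a^\circ\notin C_t$ for some $t$ is at most $1/K$.*

*(iii) Under $H_0$ and (E), almost surely $a^\circ\in C_t$ for all large $t$, and $\sup_{a\in C_t}\|a-a^\circ\|=O(R_t/t)$.*

*Proof.* (i) Continuity is clear. We have $\Delta_t=\bar\lambda^\top g_{s+t}$, where $\bar\lambda$ is a weighted average of $\lambda$ known one step earlier. So $|\Delta_t|\le\frac12$ and $0<\bar W_t\le K$. The value $K$ is absorbing, and $\bar W_t<K$ implies $\bar W_t\ge\bar W_{t-1}(1+\Delta_t)$. By induction, $\bar W_t\ge\min(K,W_t)$.

Since $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$, the product is at least $\exp(\lambda^\top G_t-t\|\lambda\|^2)$. Restrict the average to the ball with centre $G_t/(4t)$ and radius $1/(4\sqrt t)$. Jensen's inequality gives
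$$\log W_t\ge\frac{3\|G_t\|^2}{16t}-\frac1{16}-\frac d2\log(4t).$$
Outside $C_t$ this exceeds $\log K$, so $D_t=0$ there.

(ii) At $a^\circ$, the increments of $W_t$ and $\bar W_t$ are bounded odd functions of the current innovation, so both are martingales. If $a^\circ\notin C_t$ then $W_t(a^\circ)\ge K$, and Ville's inequality applies.

(iii) Azuma's inequality in each coordinate gives
$$P(a^\circ\notin C_t)\le2d(4t)^{-3/2},\tag{4}$$
which is summable. With $v=a^\circ-a$,
$$v^\top\{G_t(a)-G_t(a^\circ)\}=\sum_i\frac{v^\top z_i}{\|z_i\|}\{\tanh(\epsilon_i+v^\top z_i)-\tanh\epsilon_i\}.$$
All terms are nonnegative. For $\|v\|\le1$, each term retained in (E) is at least $(v^\top z_i)^2/\{B\cosh^2(2B)\}$. After division by $\|v\|$, every term is nondecreasing along rays in $v$. Hence for some $\kappa>0$, all large $t$ and all $a$,
$$\|G_t(a)-G_t(a^\circ)\|\ge\kappa t\min(1,\|a-a^\circ\|).\tag{5}$$
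This proves (iii). ∎

Now let $q(y;a)$ be a probability distribution on a finite set with at least two elements, determined by the data up to a fixed time $s_0$. Assume that it is continuous in $a$ and that $q\ge\delta$ for a constant $\delta>0$. It describes the output we would draw if we knew that $a^\circ=a$. Call a set $C$ *flat* if $q(y;a)\ge0.9\,q(y;a')$ for all $y$ and all $a,a'\in C$.

Fix a minimum block length $m\ge1$. In round $j=0,1,\dots$, put $\delta_j=2^{-j}\delta$ and $K=1+2/\delta_j\ge5$, and proceed as follows.

1. Read a new block until the first $t\ge m$ at which $C_t$ is nonempty and flat. Pick $\hat a\in C_t$ and put $\hat q(y)=q(y;\hat a)$.
2. Read another block until the first $t\ge m$ at which its set $C_t$ is flat (possibly empty). Put
$$\tilde q(y;a)=\hat q(y)+\{q(y;a)-\hat q(y)\}D_t(a).$$
3. Put $\omega=\sup_{a,y}\{1-\tilde q(y;a)/\hat q(y)\}$ and $\rho=\min(1,2\omega)$. With probability $1-\rho$, stop and draw $Y$ from $\hat q$. Otherwise replace $q$ by $\{\tilde q-(1-\rho)\hat q\}/\rho$ and begin the next round.

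The sets $C_t$ are open and the functions are continuous, so all suprema and choices may use rational points and are measurable. Let $\tau$ be the time of the last observation read, with $\tau=\infty$ if the scheme never stops.

**Theorem 2.** *Under $H_0$, for every $y$,*
$$P(\tau<\infty,\ Y=y\mid\text{data up to }s_0)\le q(y;a^\circ).\tag{6}$$
*If (E) also holds, then $\tau<\infty$ almost surely and (6) is an equality.*

*Proof.* Suppose $q\ge\delta_j$ at the start of round $j$. Then $\tilde q=D_tq+(1-D_t)\hat q$ sums to one. It is at least $\delta_j/2$, because $0\le D_t\le1+\delta_j/2$. In particular $\omega\ge0$. If $\rho=1$, the new distribution is $\tilde q$. If $0<\rho<1$, it is at least $(\rho-\omega)\hat q/\rho=\hat q/2$. So the new $q$ is continuous in $a$ and at least $\delta_{j+1}$, and the scheme is well defined.

Define $M_j$ to be $q(y;a^\circ)$, with the current $q$, if round $j$ begins. Let $M_j=1$ if the scheme has already stopped with $Y=y$, and $M_j=0$ otherwise. The vector $\hat q$ is fixed before step 2. By the Lemma, $\hat q(y)+\{q(y;a^\circ)-\hat q(y)\}D_t(a^\circ)$ is then a bounded nonnegative martingale starting at $q(y;a^\circ)$. Step 3 preserves its value in expectation, since
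$$(1-\rho)\hat q+\rho\,q_{\rm new}=\tilde q.$$
A block that never ends only removes a nonnegative contribution. Optional stopping shows that $M_j$ is a supermartingale, and Fatou's lemma gives (6).

Under (E), each block ends almost surely, by part (iii) of the Lemma and the continuity and positivity of $q$. With conditional probability at least $1-2/K\ge3/5$, both sets of a round contain $a^\circ$. In that case $q(y;a)\ge0.81\,\hat q(y)$ wherever $D_t(a)\ne0$. So $\omega\le0.19\cdot\frac54<\frac14$ and $\rho<\frac12$. Each round thus stops with conditional probability at least $3/10$, and $\tau<\infty$ almost surely. Both sides of (6) now sum to one over $y$, which forces equality. ∎

As a first application we recover the statement sought in [2]. Suppose the innovations are independent. Add independent $N(0,\sigma^2)$ noise to $e_1(a),\dots,e_n(a)$, and let $q_1(\cdot;a)$ be the conditional law, given the data, of the signed rank statistic of the results. This law is continuous in $a$. At $a^\circ$ the perturbed residuals are independent, continuous and symmetric, so the mean of $q_1(\cdot;a^\circ)$ is the Wilcoxon law $q_W$.

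Apply Theorem 2 to $q=(1-\eta)q_1+\eta q_W$ with $0<\eta<1$. Under (E), **the output $Y$ has exactly the Wilcoxon distribution, for every $n$.** For continuous innovations, it equals the signed rank statistic of the unobserved innovations with probability tending to one as $\sigma,\eta\to0$.

For power against nonlinearity we use a different statistic. Choose a bounded Lipschitz function $u$, and let $u_i=u(x_{i-1},\dots,x_{i-p})$ represent the suspected nonlinear term. Fix $n\ge3$ and put
$$m=\lceil n^{2/3}\rceil,\qquad\eta=1/\log n,\qquad c_\alpha=\Phi^{-1}(1-\alpha).$$

The first $m$ observations determine an odd score function $\psi_n$, in one of two ways.

- *Fixed score.* Take any odd $C^2$ function $\psi$ with bounded first and second derivatives.
- *Estimated score*, using the criterion of [21]. Fix a sequence of odd, smooth, compactly supported functions that is uniformly dense among the odd continuous functions vanishing at infinity. The candidates are zero and those of the first $\lfloor\log n\rfloor$ functions whose first two derivatives are bounded by $\log n$. Choose the candidate $\psi$ minimizing the average of $\psi^2-2\psi'$ over the least squares residuals.

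On the next $m$ observations, regress $u_i$ and $x_i$ on $z_i$ by least squares, obtaining $\hat\theta$ and $\bar a$ (of minimum norm if not unique). Put $w_i=u_i-\hat\theta^\top z_i$. Let $\hat\sigma_w^2$ and $\hat\sigma_\psi^2$ be the averages of $w_i^2$ and $\psi_n(e_i(\bar a))^2$ over this block. For the following $n$ observations define
$$\xi_i(a)=w_i\,\psi_n(e_i(a)),\qquad v=n(\hat\sigma_w^2\hat\sigma_\psi^2+\eta).$$

We calibrate $\sum\xi_i$ by Skorokhod embedding. Take independent Brownian paths $\beta_i$, each stopped on leaving $(-1,1)$ and conditioned to leave at $+1$. Their durations have mean $1$ and variance $2/3$. Join the paths $t\mapsto\xi_i(a)\beta_i(t/\xi_i(a)^2)$ end to end, omitting those with $\xi_i(a)=0$, and continue with an independent Brownian motion. Call the result $B^a$, and put
$$Q(a)=P\{B^a(v)>c_\alpha\sqrt v\mid\text{data}\},\qquad q(1;a)=1-q(0;a)=(1-\eta)Q(a)+\eta\alpha.$$
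The test runs the scheme with $s_0=n+2m$ and $\delta=\eta\min(\alpha,1-\alpha)$, and rejects if $Y=1$.

## 3 Analytical results

For a stationary series, let $\theta$ be the population regression coefficient of $u_i$ on $z_i$. Put $w_i^\circ=u_i-\theta^\top z_i$ and $\sigma_w^2=E(w_i^\circ)^2$. The local alternatives are
$$P_{n,h}:\qquad x_i=a^{\circ\top}z_i+hn^{-1/2}u_i+\epsilon_i,\quad i\ge1.\tag{7}$$
Here $a^\circ$ is stable, and the initial values have the stationary law for $h=0$. The innovations are i.i.d. with a finite fourth moment. Their density $f$ is symmetric and absolutely continuous, with score $\phi=-f'/f$ and Fisher information $\mathcal I=E\phi(\epsilon)^2<\infty$. Population quantities refer to $h=0$.

**Theorem 3.** *(a) For every $n\ge3$, the rejection probability is at most $\alpha$ under $H_0$, and exactly $\alpha$ under $H_0$ and (E).*

*(b) Under (7), let $\psi$ be the fixed score, or let $\psi=\phi$ if the score is estimated. Suppose that $\sigma_w>0$ and $\sigma_\psi^2=E\psi(\epsilon)^2>0$. Then $P_{n,h}(\tau=n+4m)\to1$, and the power tends to*
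$$1-\Phi\big(c_\alpha-h\sigma_wE[\psi(\epsilon)\phi(\epsilon)]/\sigma_\psi\big).$$
*With the estimated score this is $1-\Phi(c_\alpha-h\sigma_w\sqrt{\mathcal I})$. For $h>0$, no level-$\alpha$ tests using at most $n(1+o_P(1))$ observations have larger limiting power.*

*(c) Let the series be stationary and ergodic, with $Ex_i^4<\infty$ and $Ez_iz_i^\top$ nonsingular, and use a fixed score. Then $Eg_i(a)$ has a unique zero $a^*$. If $\mu^*=E[w_i^\circ\psi(e_i(a^*))]>0$, then with probability tending to one the test rejects at time $n+4m$.*

*Proof.* (a) For fixed auxiliary paths, $B^a(v)$ is continuous in $a$. Given the data it has no atoms: replacing the signs of the $\xi_i(a)$ by independent fair signs would give a Brownian motion, and the actual signs would occur with probability at least $2^{-n}$. Hence $Q$ is continuous.

Under $H_0$, a nonzero $\xi_i(a^\circ)$ has a fair sign given its modulus and the past. Each piece of $B^{a^\circ}$ is therefore conditionally a stopped Brownian motion. By the strong Markov property, $B^{a^\circ}$ is a standard Brownian motion independent of the first $2m$ observations, which determine $v$. Thus $Eq(1;a^\circ)=\alpha$, and Theorem 2 applies.

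(b) First let $h=0$, and write $\tilde O$ for $O_P$ up to powers of $\log n$. Replacing the innovations more than $k$ steps back changes $z_i$ by a geometrically small amount in $L^4$. So the entries of $z_iz_i^\top$, $u_iz_i$ and $u_i^2$ have summable autocovariances. It follows that $\hat\theta-\theta$, $\bar a-a^\circ$ and $\hat\sigma_w^2-\sigma_w^2$ are $O_P(n^{-1/3})$. The least squares estimate from the first block has the same rate.

For any candidate score $\chi$, integration by parts gives
$$E[\chi^2-2\chi']=\int(\chi-\phi)^2f-\mathcal I.$$
By the derivative bounds and Chebyshev's inequality, the empirical criterion approximates this within $\tilde O(n^{-1/3})$, uniformly over the candidates. The candidates eventually include every member of a dense subset of the odd functions in $L^2(f)$. So, for either choice of score, $\int(\psi_n-\psi)^2f\to0$ in probability. With $s_n^2=\int\psi_n^2f$, we also have $\hat\sigma_\psi^2=s_n^2+\tilde O(n^{-1/3})$.

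Let $\mathcal B$ be the ball of radius $r_n=n^{-1/3}\log n$ about $a^\circ$. In round zero $K=O(\log n)$, so $R_m/m=o(r_n)$. By (4), (5) and the ergodic theorem, with probability tending to one the sets $C_m$ of the next two blocks of length $m$ contain $a^\circ$ and lie in $\mathcal B$.

All sums below run over the main block of $n$ observations. Taylor's formula gives, uniformly on $\mathcal B$,
$$\sum\xi_i(a)=\sum w_i\psi_n(\epsilon_i)+(a^\circ-a)^\top\sum w_iz_i\psi_n'(\epsilon_i)+\tilde O(nr_n^2).$$
Martingale variance bounds show that the first sum is $S_n+o_P(\sqrt n)$, where $S_n=\sum w_i^\circ\psi(\epsilon_i)$. The sum $\sum w_i^\circ z_i\psi_n'(\epsilon_i)$ is a martingale plus $(\int\psi_n'f)\sum w_i^\circ z_i$. Since $Ew_i^\circ z_i=0$, it is $\tilde O(\sqrt n)$. Replacing $w_i^\circ$ by $w_i$ adds $\tilde O(n^{2/3})$, and multiplication by $r_n$ leaves $o_P(\sqrt n)$. Hence, uniformly on $\mathcal B$,
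$$\sum\xi_i(a)=S_n+o_P(\sqrt n).\tag{8}$$
In the same way,
$$\sum\xi_i(a)^2=n\sigma_w^2s_n^2+\tilde O(n^{2/3}),\qquad\sum\xi_i(a)^4=\tilde O(n).$$
The last bound uses $|\xi_i(a)|\le\tilde O(1)\|z_i\|(|\epsilon_i|+r_n\|z_i\|)$ and $\sum\|z_i\|^8\le(\sum\|z_i\|^4)^2$.

Let $\mathcal T$ be the total duration of the joined pieces. Given the data, it has mean $\sum\xi_i^2=v-n\eta+\tilde O(n^{2/3})$ and variance $\frac23\sum\xi_i^4$. So $0<v-\mathcal T<2n\eta$ except with conditional probability $\tilde O(1/n)$. In that case $B^a(v)$ is $\sum\xi_i(a)$ plus a $N(0,v-\mathcal T)$ variable.

Fix $\gamma>0$. On the event that $|S_n-c_\alpha\sqrt v|>2\gamma\sqrt n$ and the error in (8) is below $\gamma\sqrt n$,
$$\sup_{a\in\mathcal B}\big|Q(a)-\mathbf 1\{S_n>c_\alpha\sqrt v\}\big|\le\tilde O(1/n)+2n^{-\gamma^2/4}.\tag{9}$$
By the martingale central limit theorem, $S_n/\sqrt v$ is asymptotically standard normal. The limiting probability of this event therefore approaches one as $\gamma\to0$, and the left side of (9) is $o_P(\eta)$.

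Since $q\ge\eta\min(\alpha,1-\alpha)$, the ratios $q(y;a)/q(y;a')$ tend to one uniformly on $\mathcal B$. So both blocks end at length $m$ with probability tending to one, and $\omega=o_P(1)$. We conclude that
$$P_{n,0}\big(\tau=n+4m,\ Y=\mathbf 1\{S_n>c_\alpha\sqrt v\}\big)\to1.\tag{10}$$

We now use local asymptotic normality [6]. If the conditional mean is perturbed by $n^{-1/2}y_i$, where $y_i$ is a square integrable function of $z_i$, then the log likelihood ratio of the first $Cn+o(n)$ observations is
$$n^{-1/2}\sum y_i\phi(\epsilon_i)-\tfrac12C\,\mathcal I\,Ey_i^2+o_P(1).$$
Take $y_i=hu_i$ and $C=1$. Contiguity transfers (10) to $P_{n,h}$. Since $Eu_iw_i^\circ=\sigma_w^2$, Le Cam's third lemma gives the stated power.

For the upper bound, truncate any competing test at $Cn$ observations, where $C>1$. Compare $P_{n,h}$ with the member of $H_0$ that has coefficients $a^\circ+h\theta/\sqrt n$ and the same initial law. Under the latter, their log likelihood ratio is asymptotically normal with variance $Ch^2\mathcal I\sigma_w^2$ and mean minus half this value. The Neyman–Pearson lemma and $C\downarrow1$ give the bound.

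(c) The function $-Eg_i(a)$ is the gradient of
$$E\big[\{\log\cosh e_i(a)-\log\cosh x_i\}/\|z_i\|\big].$$
This function is strictly convex and tends to infinity with $\|a\|$, so $a^*$ exists and is unique. By the ergodic theorem and convexity, its sample version and the sample gradient converge locally uniformly. Fix a small ball $\mathcal B$ about $a^*$. Since $R_m/m\to0$, monotonicity of the gradient along rays shows that, with probability tending to one, both sets $C_m$ are nonempty and lie in $\mathcal B$.

Put $t_n=\lceil n^{3/4}\rceil$. If $\mathcal B$ is small enough, the ergodic theorem and the Lipschitz property of $\psi$ give the following with probability tending to one. For all $a\in\mathcal B$ and $t_n\le t\le n$, the first $t$ terms $\xi_i(a)$ sum to at least $\mu^*t/2$. Also $\max_i|\xi_i(a)|=O_P(\sqrt n)$ uniformly on $\mathcal B$, and $n\eta\le v=O_P(n)$.

By Markov's inequality, the first $t_n$ pieces end before time $v$, except with conditional probability $O_P(t_n/(n\eta))=o_P(\eta)$. When they do, there are two cases. If $v$ falls within a piece, then $B^a(v)\ge\mu^*t_n/2-O_P(\sqrt n)$. Otherwise $B^a(v)$ is at least $\mu^*n/2$ plus a centred normal variable of variance at most $v$. Thus $\sup_{\mathcal B}(1-Q)=o_P(\eta)$, and the argument leading to (10) completes the proof. ∎

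For $\psi(y)=y$ we have $\mu^*=E[w_i^\circ x_i]$. This is positive for some bounded Lipschitz $u$ exactly when $E[x_i\mid z_i]$ is not linear in $z_i$.

As an example, take the Hénon map $x_i=1-Ax_{i-1}^2+0.3x_{i-2}$ with $A>0$, for which the direct test in [2] rejected only 5.5–7.6% of the realizations. Consider any bounded stationary ergodic solution that is not a finite sum of sinusoids. Such a solution obeys no linear recurrence. Take $p=2$ and $u_i=-x_{i-1}^2$, clipped outside the range of the solution. Then $Ez_iz_i^\top$ is nonsingular and $\mu^*=A\sigma_w^2>0$, so the power tends to one.

In practice a record has a fixed length $N$, and the scheme may be undecided when it ends. Suppose we do not reject in that case. Summing the deficits in (6) over $y$ shows that, under $H_0$,
$$\alpha-P(\tau>N)\le P(\text{reject})\le\alpha.$$
If $N\ge n+4m$, the limits in Theorem 3 are unchanged. Theorem 1(a) shows that the possibility of remaining undecided cannot be removed.

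## 4 Conclusion

For autoregressions with symmetric innovations, a useful exact test of linearity is impossible with a bounded sample size and possible with a random one. The test constructed here has false rejection rate exactly $\alpha$ without assuming stationarity, independence or moments. It attains the local power envelope with an asymptotically negligible fraction of extra data.

The test is randomized and needs an upper bound on the order. We have shown that $\tau$ is almost surely finite and is typically $n+O(n^{2/3})$, but not that its expectation is finite. Its computational cost and its power in short records remain to be studied.
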